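\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\renewcommand{\Re}{\operatorname{Re}}
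\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Dimension four is critical for localised radial patterns\\ emerging from a Turing instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Three kinds of localised radial pattern are known to bifurcate from a Turing instability in $n+1$ spatial dimensions: spot A for all $n>0$, and rings and spot B for $0<n<3$. The last two have also been obtained for $3\leq n<4$ under an unproved hypothesis. We show that this hypothesis is false, and determine what happens instead in general two-component reaction-diffusion systems. For $n>3$, spot A is the only localised radial solution that is small in a norm with an arbitrarily weak algebraic weight; for the Swift--Hohenberg equation no weight is needed. For $n=3$, a generic subcritical instability creates spots of amplitude $\mu^{1/(12k+2)}$ and rings of amplitude $\mu^{1/(12k-2)}$ for every $k\geq1$, and with spot A this list is complete to leading order. For $n<3$, it creates two rings and two spots for every number of nodes of the envelope.
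\end{abstract}

\section{Introduction}\label{s:intro}

We ask which stationary localised radial patterns bifurcate from a Turing instability, and how the answer depends on the dimension of space. Our setting is a two-component reaction-diffusion system $\partial_t\bu=\mathbf{D}(\mu)\Delta\bu-\mathbf{f}(\bu,\mu)$ on $\mathbb{R}^{n+1}$, with $\mathbf{D}$ invertible. Its stationary radial solutions satisfy
\begin{equation}\label{RD}
\Delta_n\bu=\mathbf{g}(\bu,\mu),\qquad \Delta_n:=\partial_r^2+\tfrac{n}{r}\partial_r,\qquad \mathbf{g}:=\mathbf{D}^{-1}\mathbf{f},
\end{equation}
which makes sense for every real $n>0$. The standard example is the Swift--Hohenberg equation
\begin{equation}\label{SH}
0=-(1+\Delta_n)^2u-\mu u+\nu u^2-u^3,
\end{equation}
written as a system for $\bu=(u,(1+\Delta_n)u)$.

The rigorous theory rests on the radial spatial dynamics of Scheel \cite{Scheel}. In 2009, Lloyd and Sandstede \cite{LS} found planar solutions of \eqref{SH} of two kinds: spot A, with core amplitude $\mu^{1/2}$, and rings, with core amplitude $\mu^{3/4}$. In 2013, McCalla and Sandstede \cite{MS} found spot B for $n=1,2$. Its sign at the origin is opposite to that of spot A, and they predicted the amplitude $\mu^{(4-n)/8}$ for general $n$. Rings and spot B are built on a non-degenerate solution of a non-autonomous Ginzburg--Landau equation, which for $n=1$ was supplied by the computer-assisted proof in \cite{BGW}. The subject is surveyed in \cite{BHL}.

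The closest work to ours is that of Hill \cite{Hill}, who treated \eqref{RD} for real $n$. His Theorem~2.9 gives spot A for all $n>0$, and two rings and one spot B for $0<n<3$, with amplitudes $\mu^{(4-n)/4}$ and $\mu^{(4-n)/8}$. It extends to $3\leq n<4$ under the hypothesis that the Ginzburg--Landau ground state persists there. Hill also suggested that rings with other scalings might exist for $n>4$.

We show that the threshold is $n=3$, that is, four spatial dimensions. Below it there are four solutions for each number of nodes of the envelope. Even for the nodeless envelope and $n=1,2$ this adds a solution to those above, namely a spot with the size of spot B and the sign of spot A. At the threshold the Ginzburg--Landau equation has no suitable solution, yet infinitely many families of spots and rings bifurcate, with the amplitudes
\[
\mu^{\frac1{14}},\ \mu^{\frac1{26}},\ \mu^{\frac1{38}},\dots\quad\text{(spots)},\qquad\qquad \mu^{\frac1{10}},\ \mu^{\frac1{22}},\ \mu^{\frac1{34}},\dots\quad\text{(rings)}.
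\]
Above the threshold only spot A remains.

The decomposition into core and far field, and the radial normal form, come from \cite{Scheel,LS,MS,Hill}. We need more accurate versions of them, and so we derive them afresh. Planar rings with nodal envelopes were already considered in \cite{Scheel,LS}, by arguments that depend on non-degeneracy of the envelope. We avoid this by counting zeros, in the spirit of \cite{MTW}. We also use the integrability of the reversible $1{:}1$ normal form \cite{IP} and identities of Pohozaev type \cite{Poh}. The envelopes at $n=3$ are analogues of the `bubble towers' of nearly critical elliptic problems \cite{BN,DDM}.

The results are stated in \S\,\ref{s:results} and proved in \S\,\ref{s:proof}. There we describe the core (\S\,\ref{ss:core}) and the far field (\S\,\ref{ss:far}--\ref{ss:trans}) before matching them (\S\,\ref{ss:match}). In \S\,\ref{s:disc} we discuss what remains open.

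\section{Main Results}\label{s:results}

Let $\mathbf{g}$ be $C^\infty$, with $\mathbf{g}(\mathbf{0},\mu)=\mathbf{0}$ and
\[
\mathbf{g}(\bu,\mu)=\bM_1\bu+\mu\bM_2\bu+\bQ(\bu,\bu)+\mathbf{C}(\bu,\bu,\bu)+\OO(\mu^2|\bu|+|\mu||\bu|^2+|\bu|^4).
\]
Here $\bQ$ and $\mathbf{C}$ are symmetric. They and the pairing $\langle\cdot,\cdot\rangle$ are extended complex-multilinearly. For $\bw\in\mathbb{C}^2$ put
\[
\bT(\bw):=3\mathbf{C}(\bw,\bw,\bar\bw)-4\bQ\big(\bw,\bM_1^{-1}\bQ(\bw,\bar\bw)\big)-2\bQ\big(\bar\bw,(\bM_1+4)^{-1}\bQ(\bw,\bw)\big).
\]
The following is Hypothesis~2.1 of \cite{Hill}, with the critical wave number scaled to one.

\begin{hyp}\label{hyp}
There is a basis $\hat U_0,\hat U_1$ of $\mathbb{R}^2$, with dual basis $\hat U_0^*,\hat U_1^*$, such that $(\bM_1+1)\hat U_0=\mathbf{0}$ and $(\bM_1+1)\hat U_1=\hat U_0$. Moreover,
\[
c_0:=-\tfrac14\langle\hat U_1^*,\bM_2\hat U_0\rangle>0,\qquad
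\gamma:=\langle\hat U_1^*,\bQ(\hat U_0,\hat U_0)\rangle\neq0,\qquad
c_3:=-\tfrac14\langle\hat U_1^*,\bT(\hat U_0)\rangle\neq0.
\]
\end{hyp}

We need two further coefficients,
\begin{align}
\theta&:=-\frac12+\frac1{4c_3}\Big(\langle\hat U_0^*,\bT(\hat U_0)\rangle-\frac{\mathrm{d}}{\mathrm{d}\tau}\Big|_{\tau=0}\Im\langle\hat U_1^*,\bT(\hat U_0+\ii\tau\hat U_1)\rangle\Big),\label{theta}\\
\chi&:=\langle\hat E^*,\bQ(\hat E,\hat E)\rangle+\tfrac49\langle\hat E^*,\bQ(\hat U_0,\hat U_0)\rangle+\tfrac89\langle\hat U_1^*,\bQ(\hat U_0,\hat E)\rangle-\tfrac{80}{27}\gamma,\label{chi}
\end{align}
where $\hat E:=(\theta+\frac16)\hat U_0-2\hat U_1$ and $\hat E^*:=-(\theta+\frac56)\hat U_1^*-2\hat U_0^*$.

\begin{rmk}
For \eqref{SH} we have $c_0=\frac14$, $\gamma=\nu$, $c_3=\frac34-\frac{19}{18}\nu^2$, $\theta=-\frac12$ and $\chi=-\frac{31}{9}\nu$. In particular, $\chi$ is a non-zero rational function of the Taylor coefficients of $\mathbf{g}$, so $\chi\neq0$ is a generic condition.
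\end{rmk}

\begin{defn}
A \underline{localised solution} is a non-zero solution $\bu\in C^2([0,\infty))$ of \eqref{RD} with $\bu'(0)=\mathbf{0}$ and $\bu(r)\to\mathbf{0}$ as $r\to\infty$. We write $\|\bu\|_\eta:=\sup_r(1+r)^\eta|\bu(r)|$. With $j_\ell(r):=\sqrt{\pi/2}\;r^{-\frac{n-1}2}J_{\ell+\frac{n-1}2}(r)$, set
\[
\bV_S:=j_0\hat U_0,\qquad \bV_R:=\big[rj_1-(\theta+\tfrac n2)j_0\big]\hat U_0+2j_0\hat U_1,\qquad \nu_n:=\Big(\frac38\Big)^{\frac n2}\frac{\pi}{3\Gamma(\frac n2)}.
\]
A family or sequence of localised solutions with $\mu\to0^+$ is a \underline{spot of amplitude} $d$ if $\bu/d\to\bV_S$ uniformly on bounded intervals. It is a \underline{ring of amplitude} $d$ if $\bu/d\to\bV_R$ in the same sense.
\end{defn}

The $j_\ell$ are constant multiples of the $(n+1)$-dimensional Bessel functions of \cite{Hill}. For $c_3<0$ and $0<n<4$, envelopes in the far field are described by the solution $\varphi(s;q)$ of
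\begin{equation}\label{GL}
\varphi''=\varphi-s^{-n}\varphi^3,\qquad\varphi(0)=0,\quad\varphi'(0)=q.
\end{equation}
Let $\mathcal{B}_n$ be the set of $q>0$ for which $\varphi(s;q)\to0$ as $s\to\infty$.

\begin{prop}\label{prop:GL}
If $0<n<3$, then for every integer $k\geq0$ there is $q_{n,k}\in\mathcal{B}_n$ such that $\varphi(\cdot\,;q_{n,k})$ has exactly $k$ positive zeros. If $3\leq n<4$, then $\mathcal{B}_n$ is empty.
\end{prop}

The function $Q=\varphi/s$ is a radial solution of $\Delta Q=Q-|\mathbf{x}|^{2-n}Q^3$ in $\mathbb{R}^3$ with $Q(0)=q$. Thus, for $3\leq n<4$, there is no ground state with $Q(0)$ finite, as is required of Hypothesis~2.8 in \cite{Hill}. (The absence of $H^1$ solutions for $n>3$ is noted there.) Below, $q_{n,k}$ denotes the value constructed in \S\,\ref{ss:resc}.

\begin{thm}[Existence]\label{thm:ex}
Assume Hypothesis~\ref{hyp}. Each of the following families of localised solutions of \eqref{RD} exists on some interval $0<\mu<\mu_0$, where $\mu_0$ may depend on $k$. Each satisfies $\|\bu\|_1=\OO(1)$, and $\|\bu\|_\eta\to0$ as $\mu\to0^+$ for every $\eta<1$.
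\begin{enumerate}
\item (Spot A) For every $n>0$, a spot $\bu_A$ of amplitude $\sqrt{c_0\mu}/(\nu_n\gamma)$.
\item For $0<n<3$, $c_3<0$ and every $k\geq0$, two spots and two rings, of respective amplitudes
\begin{equation}\label{amp:sub}
d_S=\pm\bigg(\frac{2q}{\nu_n|\gamma|\sqrt{|c_3|}}\bigg)^{\frac12}(c_0\mu)^{\frac{4-n}8},\qquad d_R=\pm\frac{2q}{\sqrt{|c_3|}}(c_0\mu)^{\frac{4-n}4},
\end{equation}
with $q=q_{n,k}$.
\item For $n=3$, $c_3<0$ and every $k\geq1$, a spot and, if $\chi\neq0$, a ring. Their respective amplitudes are the real roots of
\begin{equation}\label{amp:crit}
d_S^{\,6k+1}=\frac{\sqrt{c_0\mu}}{\nu_3\gamma}\bigg(\frac8{c_3\nu_3\gamma}\bigg)^{2k},\qquad d_R^{\,6k-1}=\nu_3\chi\sqrt{c_0\mu}\,\bigg(\frac8{c_3\nu_3\chi}\bigg)^{2k}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[Classification]\label{thm:cl}
Assume Hypothesis~\ref{hyp} and fix any $\eta\in(0,1)$.
\begin{enumerate}
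\item Let $n>3$ or $c_3>0$. There are $\delta,\mu_0>0$ such that, for $0<\mu<\mu_0$, the only localised solution with $\|\bu\|_\eta\leq\delta$ is $\bu_A$.
\item Let $n=3$, $c_3<0$ and $\chi\neq0$. Every sequence of localised solutions $\bu\neq\bu_A$ with $\mu\to0^+$ and $\|\bu\|_\eta\to0$ has a subsequence that is a spot or a ring with amplitude \eqref{amp:crit}. Here $k\geq1$ may vary along the subsequence.
\item Let $0<n<3$ and $c_3<0$. Every such sequence with $\|\bu\|_1$ bounded has a subsequence that is a spot or a ring with amplitude \eqref{amp:sub}, for some $q\in\mathcal{B}_n$.
\end{enumerate}
For the Swift--Hohenberg equation \eqref{SH} with $n>1$, these statements also hold with $\eta=0$.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:ex}(i) is due to \cite{LS,MS,Hill}. So are the rings and the spot with $\gamma d_S<0$ in the case $k=0$ of (ii), with one correction: the term $-(\theta+\frac n2)j_0\hat U_0$ of $\bV_R$ is absent in \cite{Hill}. It has the same order as the other terms, and is determined by normal form coefficients beyond the Ginzburg--Landau approximation. For \eqref{SH} it equals $-\frac{n-1}2j_0\hat U_0$, so it vanishes in the planar case of \cite{LS}.
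\end{rmk}

\section{Proof of Theorems~\ref{thm:ex} and \ref{thm:cl}}\label{s:proof}

We write $f\lesssim g$ for $f\leq Cg$, $f\asymp g$ for $f\lesssim g\lesssim f$, and $f\ll g$ for $f=o(g)$. Limits refer to a sequence of solutions along which $\mu\to0^+$ and $\bu(0)\to\mathbf{0}$. Since the sequence is arbitrary, they are uniform in any further parameters.

Passing to the unknown $|c_3|^{1/2}\bu$ divides $\gamma$ and $\chi$ by $|c_3|^{1/2}$, preserves $\theta$, and respects the amplitude formulae. We therefore assume $|c_3|=1$. The eigenvalues of $\bM:=D_\bu\mathbf{g}(\mathbf{0},\mu)$ have the form $-k_\mu^2(1\pm\ii\eps)^2$, where
\[
k_\mu=1+\OO(\mu),\qquad\eps^2=c_0\mu+\OO(\mu^2)
\]
are smooth in $\mu$. We take $k_\mu r$ as the radial variable, and use the basis $k_\mu^{-2}(\bM-\frac12\operatorname{tr}\bM)\hat U_1=\hat U_0+\OO(\mu)$, $\hat U_1$. Then \eqref{RD} becomes
\begin{equation}\label{RD2}
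\Delta_n\bu+\bK^2\bu=\mathbf{F}(\bu),\qquad\bK=\begin{pmatrix}1&-\frac12\\2\eps^2&1\end{pmatrix},
\end{equation}
where $\mathbf{F}=\bQ(\bu,\bu)+\mathbf{C}(\bu,\bu,\bu)+\OO(\eps^2|\bu|^2+|\bu|^4)$ is smooth in $(\bu,\eps^2)$.

\subsection{The Core Manifold}\label{ss:core}

The linear part of \eqref{RD2} is solved exactly by the matrix Hankel function
\[
\mathcal{H}(r)=\mathcal{J}(r)+\ii\mathcal{Y}(r):=r^{-\frac n2}\big(\tfrac\pi2\bK r\big)^{\frac12}H^{(1)}_{\frac{n-1}2}(\bK r)=r^{-\frac n2}h(\bK r)\,\ee^{\ii(\bK r-\frac{n\pi}4)},
\]
where, by \cite[\S7.2]{Watson},
\begin{equation}\label{h}
h(x)=\frac1{\Gamma(\frac n2)}\int_0^\infty\ee^{-t}t^{\frac n2-1}\Big(1+\frac{\ii t}{2x}\Big)^{\frac n2-1}\dd t.
\end{equation}
The real matrices $\mathcal{J},\mathcal{Y}$ commute, and $r^n(\mathcal{J}\mathcal{Y}'-\mathcal{Y}\mathcal{J}')=\bK$. Define $\zeta(r)\in\mathbb{C}^2$ by $\bu=\Re(\mathcal{H}\zeta)$ and $\bu'=\Re(\mathcal{H}'\zeta)$. Then
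\begin{equation}\label{zeta}
\zeta'=-\ii r^n\bK^{-1}\overline{\mathcal{H}}\,\mathbf{F}(\bu).
\end{equation}

The core manifold consists of the solutions with $\bu'(0)=\mathbf{0}$ and $\bu(0)=\mathcal{J}(0)\mathbf{c}$, for small $\mathbf{c}\in\mathbb{R}^2$. On bounded intervals they depend smoothly on $(\mathbf{c},\eps^2)$, and $\bu=\mathcal{J}\mathbf{c}+\OO(|\mathbf{c}|^2)$. Moreover $\Im\zeta=-r^n\bK^{-1}(\mathcal{J}\bu'-\mathcal{J}'\bu)$ vanishes at $r=0$. The quadratic part of $\Im\zeta$ therefore leads to
\[
(\Sigma_0,\Sigma_1)(\bd):=-\lim_{\tau\to0^+}\int_0^\infty\ee^{-\tau r}r^n\bK^{-1}\mathcal{J}\,\bQ(\mathcal{J}\mathbf{c},\mathcal{J}\mathbf{c})\dd r,\qquad\eps=0,\quad\mathbf{c}=(d_1,2d_2),
\]
where $\bd=(d_1,d_2)$.

\begin{lem}\label{lem:Sigma}
The limit exists, and $\Sigma_1=-2\nu_n\gamma d_1^2+\OO(|d_2||\bd|)$. If $n=3$ and $d_1=-\theta d_2$, then $2d_2\Sigma_0-d_1\Sigma_1=2\nu_3\chi d_2^3$.
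\end{lem}
\begin{proof}
Let $j(r;\kappa):=\kappa^{n/2}j_0(\kappa r)$ and $\kappa_+:=\kappa_1+\kappa_2+\kappa_3$. For $\kappa_i$ near $1$, Sonine's integral of three Bessel functions \cite[\S13.46]{Watson}, combined with Heron's formula, reads
\[
I:=\int_0^\infty r^n\prod_{i=1}^3j(r;\kappa_i)\dd r=2\nu_n\bigg(\frac{\kappa_+}3\prod_{i=1}^3\frac{\kappa_+-2\kappa_i}{\kappa_i}\bigg)^{\frac{n-2}2}.
\]
The integrand oscillates with the non-zero frequencies $\pm\kappa_1\pm\kappa_2\pm\kappa_3$. Repeated integration by parts then shows that, with the factor $\ee^{-\tau r}$ inserted, the limit $\tau\to0^+$ commutes with the derivatives $\partial_i:=\partial_{\kappa_i}$.

At $\eps=0$ we have $\mathcal{J}=\left(\begin{smallmatrix}j&-\frac12\partial_\kappa j\\0&j\end{smallmatrix}\right)$ at $\kappa=1$, and $\bK^{-1}\mathcal{J}$ has the same form with $j/\kappa$ in place of $j$. This proves the first two claims. For $d_1=-\theta d_2$ it also gives
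\[
2d_2\Sigma_0-d_1\Sigma_1=d_2^3\,\Big\langle(\partial_3-1-\theta)\hat U_1^*-2\hat U_0^*,\ \bQ\big((\partial_1+\theta)\hat U_0-2\hat U_1,\,(\partial_2+\theta)\hat U_0-2\hat U_1\big)\Big\rangle I
\]
at $\kappa_i=1$. When $n=3$, at this point $\partial_1\log I=\frac16$, $\partial_1\partial_2\log I=\frac49$ and $\partial_1\partial_2\partial_3\log I=-\frac{80}{27}$. Expanding gives \eqref{chi}.
\end{proof}

\subsection{The Far-Field Manifold}\label{ss:far}

For $r\geq1$ put $\sigma:=1/r$, $\mathbf{S}:=\operatorname{diag}(1,2\ii)$ and $\widetilde W:=\frac12r^{-n/2}\mathbf{S}^{-1}\ee^{\ii(\bK r-n\pi/4)}\zeta$. Then $\bu=2\Re(h(\bK r)\mathbf{S}\widetilde W)$ and $|\widetilde W|\asymp|\bu|+|\bu'|$. Equation \eqref{zeta} becomes
\begin{equation}\label{Wt}
\widetilde W'=(\ii+\mathcal{N}-\tfrac n2\sigma)\widetilde W-\tfrac\ii2\mathbf{S}^{-1}\bK^{-1}\overline{h(\bK r)}\,\mathbf{F}(\bu),\qquad\mathcal{N}:=\begin{pmatrix}0&1\\\eps^2&0\end{pmatrix}.
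\end{equation}
By \eqref{h}, the right-hand side is smooth in $\sigma\in[-1,1]$, and replacing $\sigma$ by $-\sigma$ conjugates $h$. So \eqref{Wt}, together with $\sigma'=-\sigma^2$, is reversible under $(A,B,\sigma)\mapsto(\bar A,-\bar B,-\sigma)$.

Fix an integer $m\geq\max(n+5,1/\eta)$. For new coordinates $W=(A,B)$ we write
\[
Z=(a,b):=r^{\frac n2}\ee^{-\ii(r-\frac{n\pi}4)}W,\qquad\varpi:=\sigma+\eps+|W|,\qquad b_*:=|b|+\varpi|a|.
\]

\begin{lem}\label{lem:NF}
There is a change of coordinates $\widetilde W=W+\OO(|W|^2)$, defined for small $|W|$ and $\eps$ uniformly in $r\geq1$, and smooth in $(W,r,\eps^2)$, that transforms \eqref{Wt} into
\begin{equation}\label{NF}
W'=(\ii+\mathcal{N}-\tfrac n2\sigma)W+\mathcal{F}(W,\sigma)+\mathcal{R}_0(W)+\mathcal{R}_1(W,r).
\end{equation}
Here $\mathcal{F}=\OO(|W|^3)$ is a reversible polynomial vector field commuting with $W\mapsto\ee^{\ii\tau}W$, and
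\[
|\mathcal{R}_0|\lesssim|W|^{m+3},\qquad|\mathcal{R}_1|\lesssim\eps^2\sigma^m|W|^2+\sigma(\sigma+|W|)^{m-1}|W|^3.
\]
As $r\to\infty$ the change of coordinates converges to a conjugacy between the systems with $\sigma=0$ and $\mathcal{R}_1=0$. In terms of $Z$,
\begin{equation}\label{ab}
\begin{split}
a'&=b+\ii p_1r^{-n}|a|^2a+f,\\
b'&=\eps^2a+c_3r^{-n}|a|^2a+\ii r^{-n}\big(p_2|a|^2b+p_3a^2\bar b+p_4\sigma|a|^2a\big)+g,
\end{split}
\end{equation}
where the $p_j$ are real constants with $p_2+p_3-p_1+\frac4np_4=2c_3\theta$, and
\[
|f|\lesssim|W|^2b_*+\eps^2\sigma^m|W||Z|,\qquad|g|\lesssim r^{-n}|Z|b_*^2+\eps^2\sigma^m|W||Z|.
\]
The $Z$-derivative of the nonlinear part of \eqref{ab} is $\OO(|W|^2+\eps^2|W|)$.
\end{lem}
\begin{proof}
Call a monomial in $(W,\overline W,\sigma)$ resonant if its degree in $W$ exceeds its degree in $\overline W$ by one. On non-resonant monomials, the homological operator of $\ii+\mathcal{N}$ has eigenvalues $\ii l+\OO(\eps)$ with $l\in\mathbb{Z}\setminus\{0\}$. Working degree by degree, we find a unique polynomial $\mathcal{P}(W,\sigma)=\OO(|W|^2)$ of degree at most $m+10$, containing only non-resonant monomials, such that $\widetilde W=W+\mathcal{P}$ removes all non-resonant terms up to that degree. By uniqueness it preserves reversibility.

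No monomial that is quadratic in $(W,\overline W)$ is resonant. The remaining quadratic terms are therefore $\OO(\sigma^{m+9}|W|^2)$. Let $\mathcal{G}(Z,r)$ denote these terms in the equation for $Z$ at $\eps=0$, and let $\mathcal{N}_0:=\mathcal{N}|_{\eps=0}$. The substitution
\begin{equation}\label{last}
Z\mapsto Z+\int_r^\infty\ee^{\mathcal{N}_0(r-t)}\mathcal{G}\big(\ee^{\mathcal{N}_0(t-r)}Z,t\big)\dd t
\end{equation}
changes $W$ by $\OO(\sigma^{m+5}|W|^2)$ and removes the quadratic terms exactly when $\eps=0$. This gives \eqref{NF}. Listing the resonant cubic monomials gives the form of \eqref{ab} and the bounds, and reversibility makes the $p_j$ real.

It remains to compute the coefficients. Set $\eps=0$ and discard terms of degree two or more in $(b,\sigma)$. Differentiation along the linear flow $a'=b$, $b'=0$ raises this degree by one. To this accuracy $h$ acts as a constant scalar of modulus one, which cancels from the resonant terms of the equation for $b$. In the equation for $a$ only degree zero is needed. So we may take $h=1$.

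With $\vartheta:=r-\frac{n\pi}4$ and $\bw:=a\hat U_0+2\ii b\hat U_1$, the linear and quadratic parts of $r^{n/2}\bu$ are $2\Re(\ee^{\ii\vartheta}\bw)$ and $\bw_0+2\Re(\ee^{2\ii\vartheta}\bw_2)$. The quadratic terms of \eqref{RD2} give
\begin{align*}
\bw_0&=-2r^{-\frac n2}\bM_1^{-1}\bQ(\bw,\bar\bw),\\
\bw_2&=-r^{-\frac n2}(\bM_1+4)^{-1}\bQ(\bw,\bw)-4\ii\,(r^{-\frac n2}a^2)'\,(\bM_1+4)^{-2}\bQ(\hat U_0,\hat U_0).
\end{align*}
Hence the coefficient of $\ee^{\ii\vartheta}$ in the cubic part of $r^{n/2}\mathbf{F}$ is
\[
(F_0,F_1)=r^{-n}\big[\bT(\bw)+\ii\,(2|a|^2b-\tfrac n2\sigma|a|^2a)\,\mathbf{v}\big]
\]
for some $\mathbf{v}\in\mathbb{R}^2$. By \eqref{Wt}, the resonant cubic terms in $(a',b')$ are $\big(-\frac\ii2(F_0+\frac12F_1),-\frac14F_1\big)$. This identifies $c_3$ and gives $p_1=c_3-\frac12\langle\hat U_0^*,\bT(\hat U_0)\rangle$. The vector $\mathbf{v}$ drops out of $p_2+\frac4np_4$, so that
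\[
p_2+p_3+\tfrac4np_4=-\tfrac12\tfrac{\mathrm{d}}{\mathrm{d}\tau}\big|_{\tau=0}\Im\langle\hat U_1^*,\bT(\hat U_0+\ii\tau\hat U_1)\rangle.
\]
Comparison with \eqref{theta} finishes the proof.
\end{proof}

For a core solution we define
\[
(\alpha,\beta):=(a-b,b)\big|_{r=1},\qquad d_1:=2\Re\alpha,\qquad d_2:=-2\Im\beta.
\]

\begin{lem}\label{lem:core}
The core manifold is smoothly parametrised by $\bd=(d_1,d_2)$, and
\begin{gather}
(2\Im\alpha,\,4\Re\beta)=(\Sigma_0,\Sigma_1)(\bd)+\OO(|\bd|^3+\eps^2|\bd|),\label{bc}\\
\bu=(d_1+\theta d_2)\bV_S+d_2\bV_R+o(|\bd|)\quad\text{on bounded intervals}.\label{profile}
\end{gather}
If $|\beta|\gg\eps^2$, or equivalently $d_1^2+|d_2|\gg\eps^2$, then
\begin{equation}\label{beta}
\beta=-\tfrac12(\nu_n\gamma d_1^2+\ii d_2)(1+o(1)),\qquad|\alpha|^2\lesssim|\bd|^2\lesssim|\beta|\lesssim|\bd|.
\end{equation}
\end{lem}
\begin{proof}
Let $\eps=0$ and compare $\zeta$ with $\zeta_*:=2\mathbf{S}\ee^{-\mathcal{N}_0r}Z$, for which $\zeta_*(1)=(2\alpha,4\ii\beta)$. To first order in $\mathbf{c}$ both equal $\mathbf{c}$. Thus $\mathbf{c}=(d_1,2d_2)$ to first order, which gives the parametrisation and \eqref{profile}.

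The second-order part of $\zeta_*$ is independent of $r$, because \eqref{ab} has no quadratic terms. It differs from that of $\zeta$ by finitely many terms $r^\lambda\ee^{\ii lr}$ with $l$ odd, coming from $\mathcal{P}$, and by a term from \eqref{last} that tends to zero. All these have zero Abel mean $\lim_{\tau\to0^+}\tau\int_1^\infty\ee^{-\tau r}(\cdot)\dd r$. By \eqref{zeta}, the Abel mean of the second-order part of $\Im\zeta$ is $(\Sigma_0,\Sigma_1)$. This proves \eqref{bc} for $\eps=0$, and smoothness in $\eps^2$ gives the general case. Finally, \eqref{beta} follows from \eqref{bc} and Lemma~\ref{lem:Sigma}.
\end{proof}

The choice between spots and rings is made by an almost conserved angular momentum.

\begin{lem}\label{lem:L}
The quantity $\Lambda:=\Im(\bar ab)-\theta(|b|^2-\eps^2|a|^2)+\frac{p_4}nr^{-n}|a|^4$ satisfies
\begin{equation}\label{Lprime}
|\Lambda'|\lesssim|W|^2b_*^2+\eps^2\sigma^m|W||Z|^2.
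\end{equation}
For core solutions, $\Lambda(1)=-\frac14d_2(d_1+\theta d_2)+\OO(|\bd|^4+\eps^2|\bd|^2)$.
\end{lem}
\begin{proof}
Put $\Pi:=r^{-n}|a|^2\Re(\bar ab)$. Up to errors of the stated size, \eqref{ab} gives
\begin{gather*}
(\Im\bar ab)'=(p_2+p_3-p_1)\Pi+p_4r^{-n-1}|a|^4,\\
(|b|^2-\eps^2|a|^2)'=2c_3\Pi,\qquad(r^{-n}|a|^4)'=4\Pi-nr^{-n-1}|a|^4.
\end{gather*}
These terms cancel in $\Lambda'$. The value of $\Lambda(1)$ follows from \eqref{bc}.
\end{proof}

We next prove two a priori estimates for $\DD:=|b|^2+\eps^2|a|^2+r^{-n}|a|^4$. Interpolation in \eqref{RD2} on unit intervals gives $|W|\lesssim\|\bu\|_\eta r^{-\eta}$. Also, localised solutions decay exponentially, because $\ii+\mathcal{N}$ is hyperbolic.

\begin{lem}\label{lem:mono}
Localised solutions with $\eps$ and $\|\bu\|_\eta$ sufficiently small satisfy the following.
\begin{enumerate}
\item If $n>3$ or $c_3>0$, then $\int_{R_0}^\infty\DD\dd r\lesssim|\bd|^3+\eps^2|\bd|^2$ for some fixed $R_0\geq1$.
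\item If $c_3<0$, then $\int_r^\infty\DD(t)\,t^{-1}\dd t\lesssim\DD(r)$ for all $r\geq1/\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x:=|A|^2$, $z:=|B|^2$ and $y+\ii\ell:=\bar AB$. These generate the rotation-invariant polynomials, with $y^2=xz-\ell^2$. The reverser changes the sign of $y$ and fixes $x,z,\ell$. So along $W'=(\ii+\mathcal{N})W+\mathcal{F}(W,0)$ we have $(x,z,\ell)'=y\,V(x,z,\ell)$ for a polynomial vector field $V$. Its components are
\[
2+\OO(|(x,z,\ell)|),\qquad2\eps^2+2c_3x+\OO(\eps^2|x|+x^2+|z|+|\ell|),\qquad\OO(|(x,z,\ell)|).
\]
As $V$ is transverse to $\{x=0\}$, it has a smooth first integral $E$ near the origin with $E(0,z,\ell)=z$. Then $E_z-1$ and $E_\ell$ are $\OO(x)$, and $V\cdot\nabla E=0$ gives
\[
E_x=-\eps^2-c_3x+\OO(\eps^2x+x^2+z+|\ell|).
\]
With $\DD_0:=r^{-n}\DD=z+\eps^2x+x^2$, it follows that $|\nabla_WE|+|W|^2\lesssim\DD_0^{1/2}$ and
\[
E=z-\eps^2x-\tfrac{c_3}2x^2+\OO(\varpi\DD_0),\qquad E-\tfrac12W\cdot\nabla_WE=\tfrac{c_3}2x^2+\OO(\varpi\DD_0).
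\]
Since $m\eta\geq1$ we have $|W|^m\leq\sigma$, so $\mathcal{F}(W,\sigma)-\mathcal{F}(W,0)+\mathcal{R}_0+\mathcal{R}_1=\OO(\sigma\varpi|W|^2)$. Put $\mathcal{E}:=r^nE$. Along our solution, up to errors $\OO(\varpi\DD)$,
\[
\mathcal{E}=|b|^2-\eps^2|a|^2-\tfrac{c_3}2r^{-n}|a|^4,\qquad r\mathcal{E}'=\tfrac{nc_3}2r^{-n}|a|^4,\qquad(\Re\bar ab)'=|b|^2+\eps^2|a|^2+c_3r^{-n}|a|^4.
\]

(i) The function $G_1:=\lambda\Re(\bar ab)-r\mathcal{E}$ satisfies
\[
G_1'=(\lambda-1)|b|^2+(\lambda+1)\eps^2|a|^2+c_3\big(\lambda-\tfrac{n-1}2\big)r^{-n}|a|^4+\OO(\varpi\DD).
\]
Under either assumption there is $\lambda>1$ for which all three coefficients are positive. Then $G_1'\gtrsim\DD$ for $r\geq R_0$, with $R_0$ large and fixed, so $\int_{R_0}^\infty\DD\lesssim-G_1(R_0)$. At $R_0$ we have $(a,b)=(\alpha+\beta R_0,\beta)+\OO(|\bd|^3+\eps^2|\bd|)$ and $\mathcal{E}=|b|^2+\OO(|\bd|^4+\eps^2|\bd|^2)$. Thus
\[
-G_1(R_0)=-(\lambda-1)R_0|\beta|^2-\lambda\Re(\bar\alpha\beta)+\OO(|\bd|^4+\eps^2|\bd|^2),
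\]
and $\Re(\bar\alpha\beta)=\OO(|\bd|^3+\eps^2|\bd|^2)$ by \eqref{bc}.

(ii) Let $G_0:=\frac n{4r}\Re(\bar ab)-\mathcal{E}$. For $r\geq1/\eps$ we have $|ab|/r\leq\frac12\DD$. Hence $|G_0|\lesssim\DD$ and
\begin{equation}\label{G0}
rG_0'=\tfrac n4\DD-\tfrac n{4r}\Re(\bar ab)+\OO(\varpi\DD)\gtrsim\DD.
\end{equation}
Now integrate from $r$ to infinity.
\end{proof}

For the Swift--Hohenberg equation the weight is automatic.

\begin{lem}\label{lem:SH}
Let $n>1$. If $\eps$ and $\|\bu\|_0$ are small, then localised solutions of \eqref{SH} satisfy $\|\bu\|_{(n-1)/4}\lesssim\|\bu\|_0^{1/2}$.
\end{lem}
\begin{proof}
For $\sigma=0$, equation \eqref{SH} conserves $u'v'+uv-\frac12v^2+\frac\mu2u^2-\frac\nu3u^3+\frac14u^4$, where $v=u+u''$. Express this in terms of $W$ using the limiting change of coordinates. At $\eps=0$ its quadratic part is a non-zero multiple of $\ell+z$. Dividing by that factor gives a function $H(W)$.

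The Taylor polynomial of $H$ of degree four is rotation-invariant. Indeed, a non-invariant part of lowest degree would be conserved by the linear flow, whose eigenvalues on such terms are $\ii l+\OO(\eps)\neq0$. Let $h_4$ be the coefficient of $x^2$ at $\eps=0$. The coefficient of $xy$ in the conservation law gives $p_2+p_3-p_1+2c_3+4h_4=0$. Along \eqref{NF},
\begin{align*}
(r^nH)'&=nr^{n-1}\big(H-\tfrac12W\cdot\nabla H\big)+r^n\nabla H\cdot\big(\mathcal{F}(W,\sigma)-\mathcal{F}(W,0)+\mathcal{R}_1\big)\\
&=r^{n-1}\big[(p_4-nh_4)|W|^4+\OO(|W|^3|B|+\varpi|W|^4+\sigma^{m-1}|W|^3)\big],
\end{align*}
and $p_4-nh_4=\frac n2c_3(1+\theta)=\frac n4c_3$. Also
\[
(r^{n-1}|W|^2y)'=r^{n-1}\big[|W|^2|B|^2+2y^2+\OO(\varpi|W|^4)\big].
\]
For large fixed $M$ and $R_0$, Young's inequality now gives
\[
\big(c_3r^nH+Mr^{n-1}|W|^2y\big)'\geq\tfrac n8r^{n-1}|W|^4-Cr^{n-m}|W|^3,\qquad r\geq R_0.
\]
Integrating, $\int_1^\infty r^{n-1}|W|^4\dd r\lesssim\|\bu\|_0^2$. Since $|W'|\lesssim|W|$, the integrand obeys the same bound pointwise.
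\end{proof}

The next lemma describes the far-field manifold of decaying solutions.

\begin{lem}\label{lem:stable}
Let $\rho\geq1$ and $\varrho>0$, and suppose that
\[
\Theta:=\varrho\rho^{-\frac n2}+\eps^{-1}\varrho^2\int_\rho^{\rho+1/\eps}r^{-n}\dd r
\]
is sufficiently small. For $|a_0|\leq\varrho/2$, exactly one solution of \eqref{ab} on $[\rho,\infty)$ has $a(\rho)=a_0$ and $\sup|Z|\leq\varrho$. It satisfies $|a|+|b|/\eps\lesssim|a_0|\ee^{-\eps(r-\rho)/2}$ and
\[
b(\rho)=-\eps a_0+\psi(a_0),\qquad\psi(0)=0,\qquad\operatorname{Lip}\psi\lesssim\eps\Theta.
\]
\end{lem}
\begin{proof}
The variables $Z_\pm:=\eps a\pm b$ satisfy $Z_\pm'=\pm\eps Z_\pm+N_\pm(Z,r)$, where $N_\pm$ has Lipschitz constant $\OO(r^{-n}\varrho^2+\eps^2r^{-n/2}\varrho)$ on $|Z|\leq\varrho$. Bounded solutions are the solutions of
\[
Z_+(r)=-\int_r^\infty\ee^{\eps(r-t)}N_+\dd t,\qquad Z_-(r)=\ee^{\eps(\rho-r)}\Big(2\eps a_0+\int_\rho^\infty\ee^{\eps(\rho-t)}N_+\dd t\Big)+\int_\rho^r\ee^{\eps(t-r)}N_-\dd t.
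\]
Each integral has Lipschitz constant $\OO(\eps\Theta)$ with respect to $Z$, both in the supremum norm and with the weight $\ee^{\eps(r-\rho)/2}$. Recovering $Z$ from $Z_\pm$ costs a factor $1/\eps$. So the contraction mapping principle applies and gives all the claims.
\end{proof}

\subsection{The Rescaling Chart}\label{ss:resc}

In this subsection $c_3=-1$. For $1\ll R\leq1/\eps$, put $s:=r/R$ and $\hat Z=(\hat a,\hat b):=(R^{\frac{2-n}2}a,R^{\frac{4-n}2}b)$. As long as $1/s$ and $s^{-n/2}|\hat Z|$ are bounded, \eqref{ab} gives
\begin{equation}\label{resc}
\hat a'=\hat b+\OO(|\hat Z|/R),\qquad\hat b'=\eps^2R^2\hat a-s^{-n}|\hat a|^2\hat a+\OO(|\hat Z|/R).
\end{equation}
Without the error terms, $|\hat b|^2-\eps^2R^2|\hat a|^2+\frac12s^{-n}|\hat a|^4$ is non-increasing, so solutions exist for all larger $s$. For $n<4$ the data $\hat a(0)=0$, $\hat b(0)=q$ then determine a unique solution, analytic in real $q$. This follows from the Volterra equation in the norm $\sup|\hat a|/s$, since $s^{3-n}$ is integrable at zero.

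We now take $R=1/\eps$. We also allow $\eps=0$, meaning the limit $\hat a''=\hat a-s^{-n}|\hat a|^2\hat a$. Put $\hat\DD:=|\hat Z|^2+s^{-n}|\hat a|^4$, which is a constant multiple of $\DD$.

Fix a small $\delta_1>0$, and call $s\geq1$ \emph{active} if $|\hat Z(s)|\geq\delta_1s^{n/2}$. At inactive points, \eqref{resc} is a small perturbation of $\hat a'=\hat b$, $\hat b'=\hat a$. Hence, on an interval $(s_1,s_2)$ of inactive points,
\begin{equation}\label{gap}
|\hat Z(s)|\lesssim|\hat Z(s_1)|\ee^{-(s-s_1)/2}+|\hat Z(s_2)|\ee^{-(s_2-s)/2},\qquad\hat\DD\big(\tfrac{s_1+s_2}2\big)\lesssim s_2^n\,\ee^{-(s_2-s_1)/2}.
\end{equation}
Moreover $|\hat Z'|\lesssim|\hat Z|$ at inactive points. So if $s$ is active, then
\begin{equation}\label{active}
\int_J\hat\DD(t)\,t^{-1}\dd t\gtrsim s^{n-1}\quad\text{for every unit interval $J\subset[1,\infty)$ containing $s$}.
\end{equation}

\begin{lem}\label{lem:tail}
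Suppose that $|\hat Z(1)|\leq M$ and $Y(s):=\int_s^\infty\hat\DD(t)\,t^{-1}\dd t\lesssim\hat\DD(s)$ for all $s\geq1$. If $\eps\geq0$ is small, depending on $M$, then $|\hat Z(s)|\leq C_M|\hat Z(1)|\ee^{-s/2}$ for $s\geq1$.
\end{lem}
\begin{proof}
Let $(s_1,s_2)$ be inactive and $s_2$ active. Then $s_2^{n-1}\lesssim Y(\frac{s_1+s_2}2)\lesssim s_2^n\ee^{-(s_2-s_1)/2}$, so $s_2-s_1\lesssim\log(2s_2)$. If a large $s_*$ is active, every subinterval of $[s_*/2,s_*]$ of length $C\log s_*$ therefore contains an active point. By \eqref{active}, $Y(1)\gtrsim s_*^n/\log s_*$. As $Y(1)\lesssim\hat\DD(1)$, all active points lie below some $S_M$.

Beyond $S_M$, let $s_2\to\infty$ in the first estimate of \eqref{gap}. On $[1,S_M]$, comparison with $\eps=0$ bounds $\hat Z$ in terms of $M$, and Gronwall's inequality gives $|\hat Z|\leq C_M|\hat Z(1)|$.
\end{proof}

Integrating \eqref{Lprime} from infinity shows that, for $S\geq1$,
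\begin{equation}\label{Ltail}
|\hat Z|\lesssim\ee^{-s/2}\ \text{ for }s\geq S\qquad\Longrightarrow\qquad|\Lambda|\lesssim\eps^{5-n}\ \text{ for }r\geq S/\eps.
\end{equation}
For large fixed $S$, Lemma~\ref{lem:stable} applies with $\rho=S/\eps$ and $\varrho=\eps^{(2-n)/2}$, since then $\Theta\leq\eps+S^{-n}$. It describes the small decaying solutions at $s=S$ as a graph $\hat b=\Psi_\eps(\hat a)$. The same contraction at $\eps=0$ gives a graph $\Psi_0$, which commutes with rotations, and is real and analytic on the real axis. By the uniform decay and by uniqueness, $\Psi_\eps\to\Psi_0$ uniformly. Near a point of $\mathcal{B}_n$, and for $S$ large, we can thus define the analytic function
\[
\Phi(q):=\varphi(S;q)\big[\varphi'(S;q)-\Psi_0(\varphi(S;q))\big].
\]
We prove Proposition~\ref{prop:GL} together with the following fact:
\begin{equation}\label{sign}
\text{$q_{n,k}$ is an isolated zero of $\Phi$, at which $\Phi$ changes sign.}
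\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:GL} and \eqref{sign}]
Let $\mathcal{E}:=\varphi'^2-\varphi^2+\frac12s^{-n}\varphi^4$. Then
\[
(\varphi\varphi'-s\mathcal{E})'=2\varphi^2+\tfrac{n-3}2s^{-n}\varphi^4.
\]
For $q\in\mathcal{B}_n$ the solution decays exponentially, so $\varphi\varphi'-s\mathcal{E}$ vanishes at $0$ and at $\infty$. This is impossible if $n\geq3$. Now let $n<3$, and let $N(q)$ count the positive zeros of $\varphi$, all of which are simple.

\emph{Step 1: $N$ is finite, locally constant off $\mathcal{B}_n$, and zero for small $q$.} As in \eqref{G0}, $G_0:=\frac n{4s}\varphi\varphi'-\mathcal{E}$ satisfies $sG_0'\geq\frac n8\hat\DD$ for $s\geq1$. It is negative at zeros of $\varphi$. So if $G_0(s_0)>0$ for some $s_0\geq1$, there are no zeros beyond $s_0$, and $N$ is constant near $q$. Otherwise $G_0\leq0$ on $[1,\infty)$, and Lemma~\ref{lem:tail} gives $q\in\mathcal{B}_n$. In that case $1-s^{-n}\varphi^2>0$ for large $s$, so $N(q)$ is again finite. As $q\to0$ we have $\varphi/q\to\sinh s$ and $G_0/q^2\to\frac n{4s}\sinh s\cosh s-1$. The last expression is positive for large $s$, so $N(q)=0$ for small $q$.

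\emph{Step 2: $N(q)\to\infty$ as $q\to\infty$.} With $l:=q^{-2/(4-n)}$, the function $\varphi(ls;q)/(lq)$ converges to the solution of
\begin{equation}\label{EF}
\phi''=-s^{-n}\phi^3,\qquad\phi(0)=0,\quad\phi'(0)=1.
\end{equation}
In the variable $t=\log s$, the function $v:=s^{1-n/2}\phi$ solves $\ddot v+(n-3)\dot v+\frac{(n-2)(n-4)}4v+v^3=0$. Its energy $\dot v^2+\frac{(n-2)(n-4)}4v^2+\frac12v^4$ increases strictly from zero. If $v$ were bounded, then $\dot v$ would be too, and the orbit would accumulate on an equilibrium. All equilibria have non-positive energy, so $v$ is unbounded.

If $\phi$ had finitely many zeros, then up to sign it would eventually be positive, concave and increasing. This gives $\phi/s\gtrsim\phi'\geq\int_s^{2s}t^{-n}\phi^3\dd t\gtrsim s^{1-n}\phi^3$, so $v$ would be bounded. Hence $\phi$ has infinitely many zeros.

\emph{Step 3: near $q_*\in\mathcal{B}_n$, we have $N=N(q_*)$ where $\Phi\geq0$, and $N=N(q_*)+1$ where $\Phi<0$.} Take $S$ large and suppose, by symmetry, that $\varphi(S;q_*)>0$. For $q$ near $q_*$ there are $N(q_*)$ zeros in $(0,S]$. Let $\varphi^s$ be the small decaying solution with $\varphi^s(S)=\varphi(S;q)$; it is positive. If $\Phi(q)=0$, then $\varphi=\varphi^s$ and we are done.

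Otherwise, let $s_2>S$ be the first active point of $\varphi$ beyond $S$. Up to $s_2$, the difference $w=\varphi-\varphi^s$ solves $w''=V(s)w$ with $\frac12\leq V\leq1$ and $w(S)=0$. It grows exponentially with the sign of $\Phi(q)$, so $s_2$ is finite. As $q\to q_*$ we have $s_2\to\infty$, and so $\varphi(s_2)$ has the sign of $\Phi(q)$. Since $1-s^{-n}\varphi^2>0$ on $[S,s_2]$, there is at most one zero in this interval. There are none afterwards, because \eqref{gap} and \eqref{active} give $G_0(s_2)\geq cs_2^{n-1}-Cs_2^n\ee^{-(s_2-S)/2}>0$.

\emph{Conclusion.} Let $q_{n,k}:=\inf\{q:N(q)>k\}$, which is positive and finite. The set $\{N>k\}$ is open, so $N(q_{n,k})\leq k$ and $N$ is not constant near $q_{n,k}$. By Steps~1 and~3, $q_{n,k}\in\mathcal{B}_n$ and $N(q_{n,k})=k$. Moreover $\Phi\geq0$ to its left, and $\Phi<0$ at points arbitrarily close on its right. Analyticity gives \eqref{sign}.
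\end{proof}

\subsection{The Transition Chart}\label{ss:trans}

We now follow core solutions outwards. The basic estimate says that $a$ is nearly affine over a long interval.

\begin{lem}\label{lem:aff}
For a solution of \eqref{ab}, let $(\alpha_\rho,\beta_\rho):=(a-rb,b)|_{r=\rho}$ with $\rho\geq1$ and $\beta_\rho\neq0$. Set
\[
a_*(r):=|\alpha_\rho|+|\beta_\rho|r,\qquad\omega(r):=\frac1{|\beta_\rho|}\int_\rho^r\big(\eps^2a_*+t^{-n}a_*^3\big)\dd t.
\]
\begin{enumerate}
\item As long as $\omega$ and $r^{-n/2}a_*$ stay below a small constant, the solution exists and
\[
|b-\beta_\rho|+r^{-1}|a-\alpha_\rho-\beta_\rho r|\lesssim\omega(r)|\beta_\rho|.
\]
\item Let $c_3=-1$, $n\leq3$, $W(\rho)\to0$ and $\rho\ll R\leq1/\eps$. Suppose that
\[
\eps R\to\lambda,\qquad|\beta_\rho|R^{\frac{4-n}2}\to q,\qquad\frac{\alpha_\rho}{\beta_\rho R}\to\phi_0,\qquad\omega(sR)\lesssim s+o(1)\quad(0<s\leq1),
\]
where $q\phi_0=0$. Then $\big(a(Rs)/R,\,b(Rs)\big)/\beta_\rho\to(\phi,\phi')$ locally uniformly in $s>0$, where
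\[
\phi''=\lambda^2\phi-q^2s^{-n}|\phi|^2\phi,\qquad\phi(0)=\phi_0,\quad\phi'(0)=1.
\]
\end{enumerate}
\end{lem}
\begin{proof}
While $|Z|\leq3a_*$, we have $|a'-b|+|b'|\lesssim\eps^2a_*+r^{-n}a_*^3$. Integration gives the estimate in (i), which in turn keeps $|Z|$ below $3a_*$. In (ii), part (i) bounds the rescaled solution for small $s$. By \eqref{resc}, subsequences converge to solutions of the stated equation. Part (i) also gives their initial data, which determine the limit uniquely.
\end{proof}

For a core solution with $|\beta|\gg\eps^2$ we take $\rho=1$ and use $|\alpha|\lesssim|\beta|^{1/2}$. If $n\leq3$, $1\ll R\leq1/\eps$ and $|\beta|\lesssim R^{(n-4)/2}$, then
\begin{equation}\label{om0}
\omega(sR)\lesssim\eps|\beta|^{-\frac12}+s^2+R^{\frac n4-1}\int_1^Rr^{-n}\dd r+s^{4-n}\lesssim s+o(1),\qquad\frac{|\alpha|}{|\beta|R}\lesssim\frac1{|\beta|^{1/2}R}.
\end{equation}

\begin{lem}\label{lem:sub}
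Let $c_3=-1$ and $n\leq3$. Consider core solutions with $\eps^{(n-4)/2}|\beta|\to q>0$, rescaled with $R=1/\eps$. Then $(\bar\beta/|\beta|)\hat Z\to(\varphi,\varphi')(\cdot\,;q)$ locally uniformly in $s>0$. If $n<3$, then for every fixed $S$ we have $|W|\lesssim1/r$ on $[1,S/\eps]$, and
\[
\Lambda(S/\eps)=-\tfrac14d_2(d_1+\theta d_2)+o(|\beta||\bd|).
\]
\end{lem}
\begin{proof}
The convergence follows from \eqref{om0} and Lemma~\ref{lem:aff}. That lemma also gives $|a|+r|b|\lesssim a_*$ on $[1,S/\eps]$, and hence $|W|\lesssim1/r$ and $b_*\lesssim a_*/r$ there. For $n<3$, \eqref{Lprime} yields
\[
\int_1^{S/\eps}|\Lambda'|\dd r\lesssim\int_1^{S/\eps}\big(r^{-n-2}a_*^4+\eps^2r^{-m}a_*^3\big)\dd r\lesssim|\bd|^4+\eps|\beta|^2+\eps^2|\bd|^3.
\]
By \eqref{beta}, this and the error in $\Lambda(1)$ are $o(|\beta||\bd|)$.
\end{proof}

For the rest of this subsection we consider core solutions with
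\begin{equation}\label{critreg}
n=3,\qquad c_3=-1,\qquad\eps\ll|\beta|^2.
\end{equation}
In particular $\eps\ll|\bd|^2$. We introduce $X=(\xi,w):=\big(r^{-1/2}(a-rb),\,r^{1/2}b\big)$, $v:=\xi+w=r^{-1/2}a$, and
\begin{align*}
P&:=r\big(|b|^2-\eps^2|a|^2+\tfrac12r^{-3}|a|^4\big)-\Re(\bar ab)=-\Re(\bar\xi w)+\tfrac12|v|^4-\eps^2r^2|v|^2,\\
\Omega&:=-\bar\alpha\beta+\ii\theta|\beta|^2.
\end{align*}
By \eqref{bc},
\begin{equation}\label{Omega}
\Omega=\tfrac18(2d_2\Sigma_0-d_1\Sigma_1)+\tfrac\ii4d_2(d_1+\theta d_2)+\OO(|\bd|^4).
\end{equation}
Directly from the definitions,
\begin{equation}\label{neck}
P-\ii\Lambda=-\bar\xi w+\OO\big((|X|^2+r^{-1}+\eps^2r^2)|X|^2\big).
\end{equation}

\begin{lem}\label{lem:P}
Under \eqref{critreg}, the solution exists on $[1,1/\eps]$. On this interval $|X|\lesssim\min(1,|\bd|r^{1/2})$ and
\begin{equation}\label{cons}
P(r)-\ii\Lambda(r)+2\eps^2\int_1^r|a|^2\dd t=\Omega+o(|\bd|^3).
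\end{equation}
\end{lem}
\begin{proof}
While $X$ is bounded, $|W|\lesssim|X|/r$ and $b_*\lesssim(1+\eps r)r^{-1/2}|X|$. Without $f$, $g$ and the $p_j$, system \eqref{ab} gives exactly $P'=-2\eps^2|a|^2$. Because the $p_j$ are real, their contribution to $P'$ has the factor $\Im(\bar ab)$, and is $\OO(r^{-2}|X|^2|\Im\bar ab|)$. We replace $\Im(\bar ab)$ by $\Lambda$ and use the bounds on $f$ and $g$. Together with \eqref{Lprime}, this gives
\begin{equation}\label{Pprime}
\begin{split}
|\Lambda'|&\lesssim(1+\eps r)^3\big(r^{-3}|X|^4+\eps^2r^{-m}|X|^3\big),\\
\big|P'+2\eps^2|a|^2\big|&\lesssim(1+\eps r)^3\big(r^{-2}|X|^2|\Lambda|+r^{-3}|X|^4+\eps^2r^{-m}|X|^3\big).
\end{split}
\end{equation}
By \eqref{om0} with $R=|\beta|^{-2}$ and Lemma~\ref{lem:aff}(i), $|X|\lesssim|\bd|r^{1/2}$ for $r\leq c|\beta|^{-2}$. For larger $r$ we have $|\bd|r^{1/2}\gtrsim1$. So the claimed bound on $X$ holds on the maximal subinterval $[1,r_*]\subset[1,1/\eps]$ on which $|X|\leq10$, and $W$ is small there. On this interval,
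\[
\int r^{-3}|X|^4\dd r\lesssim|\bd|^4\log\tfrac1{|\bd|},\qquad\int r^{-2}|X|^2\dd r\lesssim|\bd|^2\log\tfrac1{|\bd|}.
\]
Also $P(1)-\ii\Lambda(1)=\Omega+\OO(|\bd|^4)$. Integrating \eqref{Pprime} gives first $|\Lambda|\lesssim|\bd|^2$, and then \eqref{cons}. In particular,
\[
|w-\tfrac12v|^2+\tfrac12|v|^4-\tfrac54|v|^2\leq P\leq o(1).
\]
This forces $|X|\leq3$, so $r_*=1/\eps$.
\end{proof}

Thus $X$ stays near the level $P=0$. In the variable $\log r$, and for $1\ll r\ll1/\eps$, this level contains a loop homoclinic to $X=0$. The solution may follow the loop several times, and we now describe one passage.

Call a radius $\rho\geq1$ \emph{admissible} if $\beta_\rho\neq0$ and
\[
\eps\rho+|\alpha_\rho\beta_\rho|+|\beta_\rho|^2\rho+\frac{|\alpha_\rho|^3}{|\beta_\rho|\rho^2}\leq|\bd|^{\frac12}.
\]
By \eqref{beta}, $\rho=1$ is admissible. From any admissible radius,
\begin{equation}\label{om1}
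\omega(r)\lesssim\eps^2r^2+\eps^2r\,|\alpha_\rho/\beta_\rho|+|\beta_\rho|^2r+|\bd|^{\frac12}.
\end{equation}

\begin{lem}\label{lem:pass}
Assume \eqref{critreg} and $|\Omega|\asymp|\bd|^3$. Let $\rho$ be admissible, put $R:=2|\beta_\rho|^{-2}$, and suppose that $\eps R\to0$. Suppose also that
\[
\text{either}\quad\eps R\lesssim|\bd|^3\qquad\text{or}\qquad\eps^2\int_1^{1/\eps}|a|^2\dd r\lesssim|\bd|^3.
\]
Then $\eps R\lesssim|\bd|^3$. Moreover, every $\rho'\asymp R|\bd|^{-2}$ is admissible, $a(\rho')=\alpha_{\rho'}(1+o(1))$, and
\begin{equation}\label{step}
|\alpha_{\rho'}|^2=2R\,(1+o(1)),\qquad\bar\alpha_{\rho'}\beta_{\rho'}=-\Omega\,(1+o(1)),\qquad|\beta_{\rho'}|=\tfrac12|\Omega||\beta_\rho|(1+o(1)).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{om1}, Lemma~\ref{lem:aff}(ii) applies with $\lambda=\phi_0=0$ and $q^2=2$. The limit is $\phi=s/(1+s)$. So at $r=MR$, for large fixed $M$, both $a/(\beta_\rho R)-1$ and $rb/a$ are $\OO(1/M)+o(1)$. Note that $|\beta_\rho R|^2=2R$.

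Let $r_*:=c\min(R|\bd|^{-3},1/\eps)$ with $c$ small. Follow the solution from $MR$ towards $r_*$ for as long as
\begin{equation}\label{boot}
|a/(\beta_\rho R)-1|\leq\tfrac12,\qquad|rb/a|\leq\tfrac12.
\end{equation}
There $|X|^2\asymp|\xi|^2\asymp|v|^2\asymp R/r$, and
\begin{equation}\label{mass}
\eps^2\int_1^r|a|^2\dd t\lesssim\eps^2M^2R^2+\eps^2Rr.
\end{equation}
Under either alternative, \eqref{cons} therefore gives $|P-\ii\Lambda|\lesssim|\bd|^3$. Divide \eqref{neck} by $|\xi|^2$, and use $r|a'-b|\lesssim(r^{-1}+\eps^2)|a|$. This yields
\[
|rb/a|+|ra'/a|\lesssim|\bd|^3r/R+R/r+\eps^2r^2.
\]
Integrating the bound on $a'/a$,
\[
|a/(\beta_\rho R)-1|\lesssim|\bd|^3r/R+1/M+\eps^2r^2+o(1).
\]
For $M$ large and $c$ small these estimates improve \eqref{boot}, so they hold up to $r_*$. If $\eps R\geq|\bd|^3$, then $r_*=c/\eps$ and $\eps^2\int_1^{1/\eps}|a|^2\gtrsim\eps R$. Hence $\eps R\lesssim|\bd|^3$ under either alternative.

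It follows that $\eps\rho'\lesssim|\bd|$ and $\rho'\ll r_*$. At $\rho'$ we have $rb/a\to0$ and, as $M$ is arbitrary, $a/(\beta_\rho R)\to1$. This gives the first relation in \eqref{step}. At $\rho'$, the right-hand side of \eqref{mass} and the error in \eqref{neck} are $\OO(|\bd|^4)$. So \eqref{cons} gives the second relation, and the third follows from these two. Finally, $|\alpha_{\rho'}|\asymp R^{1/2}$ and $|\beta_{\rho'}|\asymp|\bd|^3R^{-1/2}$, so each term in the definition of admissibility is $\OO(|\bd|)$.
\end{proof}

\subsection{Matching Core and Far-field Manifolds}\label{ss:match}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(i) Apply Lemma~\ref{lem:stable} with $\rho=1$ and $\varrho$ any large fixed multiple of $\eps$, so that $\Theta\to0$. The matching condition is $\beta+\eps(\alpha+\beta)=\psi(\alpha+\beta)$. Put $\bd=\eps\hat\bd$, and divide the imaginary part by $\eps$ and the real part by $\eps^2$. By \eqref{bc} we obtain
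\[
\hat d_2=o(1),\qquad\Sigma_1(\hat\bd)+2\hat d_1=o(1),
\]
with errors that are small in the Lipschitz norm on bounded sets. The limiting system has exactly the zeros $(0,0)$ and $(1/(\nu_n\gamma),0)$, and both are non-degenerate. They continue uniquely, to the zero solution and to $\bu_A$. This also proves that
\begin{equation}\label{uniqueA}
\text{localised solutions with $\textstyle\sup_{r\geq1}|Z|\lesssim\eps$ coincide with $\bu_A$ for small $\eps$.}
\end{equation}

(ii) For $(q,\tau)$ near $(q_{n,k},0)$, choose $\bd$ in one of the following four ways:
\begin{align*}
\text{spots:}&\qquad\nu_n|\gamma|d_1^2+\ii d_2=2q\,\eps^{\frac{4-n}2}\ee^{\ii\tau},\quad\pm d_1>0;\\
\text{rings:}&\qquad d_2=\pm2q\,\eps^{\frac{4-n}2},\quad d_1=(\tau-\theta)d_2.
\end{align*}
By \eqref{beta}, $\eps^{(n-4)/2}|\beta|\to q$, so Lemma~\ref{lem:sub} applies. At $r=S/\eps$, let $(a,b)$ be the value of the core solution. Let $(a,b^s)$ be the point of the far-field manifold above $a$, and $\Lambda^s$ its angular momentum. Define
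\[
F_1:=\eps^{n-3}\Re\big(\bar a(b-b^s)\big),\qquad F_2:=\Lambda-\Lambda^s=\Im\big(\bar a(b-b^s)\big)-\theta(|b|^2-|b^s|^2).
\]
Since $|b|+|b^s|\lesssim\eps|a|$ and $a\neq0$, the equations $F_1=F_2=0$ imply $b=b^s$.

By Lemma~\ref{lem:sub}, $F_1\to\Phi(q)$. By \eqref{Ltail}, $\Lambda^s=\OO(\eps|\beta|^2)$. Hence $F_2/(d_1|\beta|)\to-\frac12\sin\tau$ for spots, and $F_2/d_2^2\to-\frac14\tau$ for rings. These limits are uniform in $(q,\tau)$. By \eqref{sign} and the Poincar\'e--Miranda theorem, any small rectangle about $(q_{n,k},0)$ contains a zero of $(F_1,F_2)$ once $\eps$ is small. Letting the rectangle shrink and using \eqref{profile}, we obtain \eqref{amp:sub}.

(iii) Fix $k\geq1$, and define $d_S,d_R$ by \eqref{amp:crit} with $\eps$ in place of $\sqrt{c_0\mu}$. For $(\tau_1,\tau_2)$ near $(1,0)$, choose
\begin{align*}
\text{spots:}&\qquad d_1=\tau_1d_S,\quad d_2=\tau_2\nu_3\gamma d_1^2;\\
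\text{rings:}&\qquad d_2=\tau_1d_R,\quad d_1=-\theta d_2+\tau_2\nu_3\chi d_2^2.
\end{align*}
In both cases $\eps\asymp|\beta|^2|\bd|^{6k-3}$, so \eqref{critreg} holds. By \eqref{beta}, \eqref{Omega} and Lemma~\ref{lem:Sigma}, up to factors $1+o(1)$,
\begin{equation}\label{values}
\begin{aligned}
\text{spots:}&\qquad|\beta|^2=\tfrac14\nu_3^2\gamma^2d_1^4(1+\tau_2^2),&\qquad\Omega&=\tfrac14\nu_3\gamma d_1^3(1+\ii\tau_2);\\
\text{rings:}&\qquad|\beta|^2=\tfrac14d_2^2,&\Omega&=\tfrac14\nu_3\chi d_2^3(1+\ii\tau_2).
\end{aligned}
\end{equation}
Starting from $\rho_0=1$, apply Lemma~\ref{lem:pass} $k$ times, with radii $\rho_1,\dots,\rho_k$ chosen independently of $(\tau_1,\tau_2)$. This is permitted because $|\beta_{\rho_j}|\asymp|\beta||\bd|^{3j}$, so that $\eps|\beta_{\rho_j}|^{-2}\lesssim|\bd|^3$ for $j<k$. We arrive at $\rho_k\asymp|\bd|/\eps$ with $|a|^2\asymp|\bd|^3/\eps$ and
\[
\frac{b}{\eps a}\bigg|_{r=\rho_k}=-\Xi\,(1+o(1)),\qquad\Xi:=\frac{|\beta|^2}{\eps\overline\Omega}\bigg(\frac{|\Omega|}2\bigg)^{2k}.
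\]
Lemma~\ref{lem:stable} applies at $\rho_k$ with $\varrho^2\asymp|\bd|^3/\eps$, for which $\Theta\lesssim\eps+|\bd|$. After division by $\eps a$, the matching condition becomes $\Xi=1+o(1)$, with an error that is continuous in $(\tau_1,\tau_2)$. By \eqref{values},
\[
\Xi\to\tau_1^{6k+1}(1+\tau_2^2)^k(1+\ii\tau_2)\quad\text{(spots)},\qquad\Xi\to\tau_1^{6k-1}(1+\tau_2^2)^{k-1}(1+\ii\tau_2)\quad\text{(rings)}.
\]
Each limit is a local diffeomorphism taking $(1,0)$ to $1$. By Brouwer degree, the matching condition has a solution with $(\tau_1,\tau_2)\to(1,0)$. With \eqref{profile}, this gives \eqref{amp:crit}.

In all three parts $|W|\lesssim1/r$, by Lemmas~\ref{lem:stable}, \ref{lem:sub} and~\ref{lem:P}. As $\bu\to\mathbf{0}$ on bounded intervals, the claims about the norms follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
The last assertion follows from the others by Lemma~\ref{lem:SH}. Consider a sequence of localised solutions $\bu\neq\bu_A$ with $\eps\to0$ and $\|\bu\|_\eta\to0$. We pass to subsequences freely.

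(i) We show that no such sequence exists. Let $I:=\int_{R_0}^\infty\DD\dd r$, and suppose first that $|\bd|\gg\eps$. Then $I\leq C|\bd|^3$ by Lemma~\ref{lem:mono}(i), and $|\beta|\gtrsim|\bd|^2$ by \eqref{beta}. Fix $M>2C$ and put $R:=R_0+M|\bd|^3|\beta|^{-2}\lesssim1/|\bd|$. In Lemma~\ref{lem:aff}(i), with $\rho=1$, we have $a_*\lesssim|\bd|$ on $[1,R]$ and
\[
\omega(R)\lesssim\eps^2|\bd|^{-2}+|\bd|\int_1^Rr^{-n}\dd r\to0.
\]
So $I\geq\frac12(R-R_0)|\beta|^2=\frac M2|\bd|^3$, a contradiction.

Hence $|\bd|\lesssim\eps$ and $I\lesssim\eps^3$. By \eqref{ab}, $|a'|^2+|b'|^2\lesssim\DD$. For $r\geq R_0$ it follows that $|a|^2\leq2\int|a||a'|\lesssim I/\eps$ and $|b|^2\lesssim I$. On $[1,R_0]$ we have $|Z|\lesssim|\bd|$. Thus $\sup|Z|\lesssim\eps$, contradicting \eqref{uniqueA}.

\smallskip
Now let $c_3=-1$ and $n\leq3$. By Lemma~\ref{lem:mono}(ii), Lemma~\ref{lem:tail} applies whenever $\hat Z(1)$ is bounded. Let $q\in[0,\infty]$ be the limit of $\eps^{(n-4)/2}|\beta|$.

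We first exclude $q=0$. If $|\beta|\lesssim\eps^2$, then $|\bd|\lesssim\eps$ by \eqref{bc}. While $|Z|\lesssim\eps$ and $r\leq1/\eps$, the nonlinear terms in \eqref{ab} have integral $\OO(\eps^3\int_1^{1/\eps}r^{-n}\dd r)=o(\eps^2)$. So $|a|+|b|/\eps\lesssim\eps$ on $[1,1/\eps]$, and Lemma~\ref{lem:tail} extends this to all $r\geq1$. This contradicts \eqref{uniqueA}. If instead $|\beta|\gg\eps^2$ and $q=0$, then $\eps a(s/\eps)/\beta\to\sinh s$ by \eqref{om0} and Lemma~\ref{lem:aff}(ii). This contradicts Lemma~\ref{lem:tail}.

If $0<q<\infty$, then Lemmas~\ref{lem:sub} and~\ref{lem:tail} show that $q\in\mathcal{B}_n$.

\smallskip
(iii) Let $n<3$. If $q=\infty$, apply \eqref{om0} and Lemma~\ref{lem:aff}(ii) with $R=|\beta|^{-2/(4-n)}$. At $r=Rs$ we find $r|A|\to s^{1-n/2}|\phi(s)|$, with $\phi$ from \eqref{EF}. We showed that this limit is unbounded, whereas $r|A|\lesssim\|\bu\|_1$. So $q\in\mathcal{B}_n$.

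Lemma~\ref{lem:sub} and \eqref{Ltail} now give $d_2(d_1+\theta d_2)=o(|\beta||\bd|)$. One of the two factors is comparable to $|\bd|$, so the other is $o(|\beta|)$. By \eqref{beta} and \eqref{profile}, the two cases give the spots and the rings in \eqref{amp:sub}.

\smallskip
(ii) Let $n=3$. As $\mathcal{B}_3$ is empty, $q=\infty$, which is \eqref{critreg}. By Lemma~\ref{lem:P}, $\hat Z(1)$ is bounded, so $|\hat Z|\lesssim\ee^{-s/2}$ for $s\geq1$. By \eqref{Ltail}, the right-hand sides of \eqref{Pprime} have integral $\OO(\eps^2)=o(|\bd|^3)$ over $[1/\eps,\infty)$. Thus \eqref{cons} extends to $r=\infty$:
\begin{equation}\label{total}
\Omega=2\eps^2\int_1^\infty|a|^2\dd r+o(|\bd|^3).
\end{equation}
By \eqref{Omega}, the imaginary part gives $d_2=o(d_1^2)$ or $d_1+\theta d_2=o(d_2^2)$. So the sequence is a spot of amplitude $d_1$ or a ring of amplitude $d_2$, and \eqref{values} holds with $\tau_2=0$. Since $\gamma\chi\neq0$, we have $|\Omega|\asymp|\bd|^3$. By \eqref{total}, $\eps^2\int_1^\infty|a|^2\lesssim|\bd|^3$, and $\gamma d_1>0$ for spots while $\chi d_2>0$ for rings.

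It remains to count the passages. Let $\rho$ be admissible with $\eps|\alpha_\rho|\lesssim|\beta_\rho|$, as is true for $\rho=1$. By \eqref{om1} and Lemma~\ref{lem:aff}(i), $a$ is nearly affine with slope $\beta_\rho$ up to $r_*:=c\min(|\beta_\rho|^{-2},1/\eps)\gg\rho$. Therefore
\begin{equation}\label{dich}
\eps^2|\beta_\rho|^2r_*^3\lesssim\eps^2\int_{r_*/2}^{r_*}|a|^2\dd r\lesssim|\bd|^3.
\end{equation}
If $|\beta_\rho|^2\geq\eps$, this says that $\eps|\beta_\rho|^{-2}\lesssim|\bd|^{3/2}$, so Lemma~\ref{lem:pass} applies. It gives a new admissible radius $\rho'$ with $\eps|\alpha_{\rho'}|^2\lesssim|\bd|^3\lesssim|\alpha_{\rho'}\beta_{\rho'}|$. The constants here do not depend on the previous step, so we can iterate with uniform estimates.

By \eqref{step} the slopes decrease geometrically. After some number $k\geq1$ of steps we first reach a radius $\rho$ with $|\beta_\rho|^2<\eps$, and then $|\beta_\rho|^2\ll\eps$ by \eqref{dich}. Apply Lemma~\ref{lem:aff}(ii) from this radius with $R=1/\eps$. The limit solves $\phi''=\phi$ with $\phi(0)=\lim\eps\alpha_\rho/\beta_\rho$ and $\phi'(0)=1$. It decays by Lemma~\ref{lem:tail}, so $\phi(0)=-1$. Hence $|\beta_\rho|^2=\eps|\Omega|(1+o(1))$, and \eqref{step} gives
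\[
|\beta|^2\big(\tfrac12|\Omega|\big)^{2k}=\eps|\Omega|\,(1+o(1))^k.
\]
Insert \eqref{values} and take the root of order $6k\pm1$. With the signs found above, this gives \eqref{amp:crit}, whether or not $k$ stays bounded.
\end{proof}

\section{Discussion}\label{s:disc}

The exponents $\frac{4-n}4$ and $\frac{4-n}8$ suggest that rings and spot B persist up to $n=4$. We have shown that they stop at $n=3$, where the cubic term of the envelope equation becomes critical for the Pohozaev identity. At $n=3$ that identity is balanced by the core instead, through \eqref{total}. The contribution of the core is cubic in the amplitude. This is why only one sign of each pattern survives, and why each passage around the homoclinic loop adds six to the power of the amplitude in \eqref{amp:crit}. For the Swift--Hohenberg equation in five or more dimensions, with $\nu^2\notin\{0,\frac{27}{38}\}$, spot A is the only small localised radial solution near onset.

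Some questions are not settled here. For $n\leq3$ our classification is to leading order, and we have not proved that each amplitude belongs to only one solution. For $n<3$ it assumes that $\|\bu\|_1$ is bounded, and we have not shown that the $q_{n,k}$ exhaust $\mathcal{B}_n$. For $n=2$ they do, by Tang's theorem that $\Delta Q=Q-Q^3$ in $\mathbb{R}^3$ has, up to sign, exactly one radial bound state with each number of nodes \cite{Tang}. Rings at $n=3$ with $\chi=0$ would need a further order of the expansion.

For general systems we used the weight $\eta>0$ to control the remainder of the normal form. We do not know whether it can be dropped, since effects beyond all orders might support patterns at extremely large radii. Finally, we have not studied the stability of the new solutions or their continuation to finite amplitude.

\end{document}
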